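\documentclass[11pt]{revtex4}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{An Elementary Proof of the Fluctuation Theorems for Periodically Driven Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite Markov chain with time-periodic rates, the fluctuation theorem of Shargel and Chou gives large deviation principles for heat dissipation and entropy production, with a Gallavotti-Cohen symmetry between the forward and backward rate functions. We give a short proof based on the fact that paths which return to a fixed state after a whole number of periods can be concatenated. The large deviation principles and their symmetry then follow from the weak law of large numbers and convex duality on the line, and smoothness of the free energy follows from one scalar equation. No Floquet theory, Perron-Frobenius theorem or large deviation theorem is used. The proof also covers vanishing rates for which the free energy is infinite, a case that the original hypotheses allow but the spectral method does not reach.
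\end{abstract}

\maketitle

\section{INTRODUCTION}

The symmetry that Gallavotti and Cohen \cite{Gallavotti} found in the fluctuations of phase space contraction was carried over to stochastic dynamics by Kurchan \cite{Kurchan}, Lebowitz and Spohn \cite{Lebowitz} and Maes \cite{Maes}. At finite times it comes from an identity between the probability of a path and that of its reversal, valid for any driving protocol \cite{Crooks,Harris}. An {\it asymptotic} fluctuation theorem requires a large deviation principle as well, and this is where the work lies.

Shargel and Chou \cite{Shargel} obtained such a theorem for finite chains whose rates are continuous and periodic in time, vanish in opposite pairs, and are irreducible at one instant. It consists of their Theorems 3.3, 3.7, 4.1 and 4.3 and Corollary 3.5, and has two parts. The first says that the time-averaged heat dissipation and entropy production satisfy large deviation principles under the forward and backward processes, with free energies and rate functions that do not depend on the initial law and obey
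\begin{equation}
c(\lambda)=c^B(-1-\lambda), \qquad I(z)-I^B(-z)=-z .
\label{FT}
\end{equation}
The second says that the free energies are continuously differentiable, and that the rate functions are good, continuous and strictly convex.

Their proof derives evolution equations for the moment generating functions and solves them by Floquet theory. It then applies the Perron-Frobenius theorem, differentiates the principal eigenvalue, and invokes the G\"artner-Ellis theorem. Barato and Chetrite \cite{Barato} identify the free energy more quickly, through the one-period propagator. This gives the shortest earlier route known to us, but it still needs the last three steps. Bertini, Chetrite, Faggionato and Gabrielli \cite{Bertini} proceed instead by contraction from a large deviation principle for the empirical measure and flow, assuming that the nonzero rates are bounded away from zero.

The proof given here works with a single sequence of measures on the line. Let $q_n$ be the distribution of the heat dissipated on paths that start at state $1$ and are back there after $n$ periods. Two such loops make a longer one, so $q_m*q_n\le q_{m+n}$. This inequality yields the first part of the theorem, with the weak law of large numbers and the identity $f^{**}=f$ for convex functions as the only substantial inputs. It does so without any differentiability, so the spectral theory that served to provide differentiability is not needed. The estimate is also made only once, since the backward process and the entropy production follow by reweighting and shifting. The second part is obtained afterwards by cutting loops at their returns to state $1$.

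The statements in Ref.~\cite{Shargel} need three qualifications, each shown to be necessary in Section VI. First, the free energy is finite everywhere exactly when the functions $k_{ij}^{1+\lambda}k_{ji}^{-\lambda}$ formed from the rates are integrable over a period for all $\lambda$. The original proof tacitly takes them to be continuous. We assume integrability for the second part of the theorem, and nothing of the kind for the first. Second, continuity and strict convexity of a rate function refer to the interval where it is finite. Third, if the initial law has zeros, the backward entropy production must be restricted to the paths on which it is finite.

The devices we use are classical, and our contribution is to combine them into a direct proof. The subadditive approach to large deviations goes back to Ruelle and Lanford \cite{Lanford}, and Hammersley \cite{Hammersley} extended Chernoff's theorem to superconvolutive sequences. Proposition 3.2 is a result of that kind. It is proved by Cram\'er's change of measure, in the truncated, dual form used by Cerf and Petit \cite{Cerf}. The use of returns to a fixed state, and equation (\ref{ROOT}) in particular, comes from the theory of Markov additive processes of Ney and Nummelin \cite{Ney}; see also Ref.~\cite{deAcosta} for lower bounds without moment conditions. Cuneo, Jak\v{s}i\'c, Pillet and Shirikyan \cite{Cuneo} have applied subadditivity to fluctuation theorems for shift-invariant measures over a finite alphabet.

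Section II fixes notation. Sections III and IV prove the theorem for heat dissipation and for entropy production. Section V recovers the formula of Ref.~\cite{Shargel} for the mean entropy production, and Section VI gives the examples behind the three qualifications.

\section{DEFINITIONS AND SETUP}

The chain $X_t$ has states $1,\dots,N$, path measure $P$, initial law $\pi$ and law $\mu_t$ at time $t$. Our standing assumptions on its rates $k_{ij}(t)$, $i\ne j$, are those of Ref.~\cite{Shargel}: they are continuous and $T$-periodic, $k_{ij}(t)>0$ if and only if $k_{ji}(t)>0$, and the graph of positive rates is connected at some time $t^*$. A change of time unit preserves (\ref{FT}) and all the properties at issue, so we take $T=1$. Let $K$ be an upper bound for the escape rates $K_i(t)=\sum_{j\ne i}k_{ij}(t)$.

A path on $[0,t]$ that visits $\sigma_0,\dots,\sigma_m$, with jumps at $\tau_1<\dots<\tau_m$, has density
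\begin{equation}
\pi(\sigma_0)\,e^{-\int_0^tK_{X_s}(s)ds}\prod_{\ell=1}^m k_{\sigma_{\ell-1}\sigma_\ell}(\tau_\ell)
\label{FORWARD}
\end{equation}
under $P$. The backward measure $P^B$, which depends on $t$, is obtained by running a chain with initial law $\mu_t$ and rates $k_{ij}(t-s)$ for $0\le s\le t$ and reading its path in reverse. It gives the same path the density
\begin{equation}
\mu_t(\sigma_m)\,e^{-\int_0^tK_{X_s}(s)ds}\prod_{\ell=1}^m k_{\sigma_\ell\sigma_{\ell-1}}(\tau_\ell).
\label{BACKWARD}
\end{equation}
The two products of rates vanish on the same paths, which we discard. Put $w_{ij}=\log(k_{ij}/k_{ji})$, with $w_{ij}=0$ where both rates vanish. The heat dissipation and the entropy production are
\begin{equation*}
W_t=\sum_{\ell=1}^m w_{\sigma_{\ell-1}\sigma_\ell}(\tau_\ell),
\qquad
S_t=\log\frac{dP}{dP^B}=W_t+\log\frac{\pi(X_0)}{\mu_t(X_t)} .
\end{equation*}
Their backward versions are $W^B_t=-W_t$ and $S^B_t=-S_t$, both taken under $P^B$.

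Write $P_i$ for the chain started at $i$, and define measures on $\R$ by
\begin{equation*}
p_t^{ij}(A)=P_i(X_t=j,\ W_t\in A),\qquad
\tilde p_t^{\,ij}(A)=\int_{-A}e^{-x}\,p_t^{ij}(dx).
\end{equation*}
Comparing (\ref{FORWARD}) with (\ref{BACKWARD}) gives the finite-time fluctuation relation \cite{Crooks,Harris} in the form
\begin{equation}
\begin{split}
P(X_0=i,\ X_t=j,\ W_t\in A)&=\pi(i)\,p_t^{ij}(A),\\
P^B(X_0=i,\ X_t=j,\ W^B_t\in A)&=\mu_t(j)\,\tilde p_t^{\,ij}(A).
\end{split}
\label{LAWS}
\end{equation}

For a measure $\alpha$ on $\R$ let $\hat\alpha(\lambda)=\int e^{\lambda x}\alpha(dx)$, which may be infinite. For a function $f$ let $f^*(z)=\sup_\lambda\{\lambda z-f(\lambda)\}$. We use the following fact \cite[Theorem 12.2]{Rockafellar}: if $f:\R\to(-\infty,\infty]$ is convex, lower semicontinuous and somewhere finite, then $f^{**}=f$.

Consider finite measures $\alpha_t$ on $\R$, indexed by real or integer $t\to\infty$. Their {\it free energy} is $\lim_t t^{-1}\log\hat\alpha_t(\lambda)$, when this limit exists. We also set
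\begin{equation*}
J_\alpha(z)=\sup_{G\ni z}\ \limsup_{t\to\infty}\Bigl(-\frac1t\log\alpha_t(tG)\Bigr),
\end{equation*}
where $G$ ranges over open sets, or equivalently over arbitrarily small intervals $(z-\eps,z+\eps)$. The {\it large deviation principle} with rate function $I$ consists of the lower bound for open sets, which is the statement $J_\alpha\le I$, and the upper bound $\limsup_t t^{-1}\log\alpha_t(tF)\le-\inf_FI$ for closed sets $F$. For the laws of $W_t$, $W_t^B$, $S_t$ and $S_t^B$, we denote the free energies by $c_W,c_W^B,c_S,c_S^B$ and the rate functions by $I_W,I_W^B,I_S,I_S^B$.

We say that $(\alpha_t)$ is {\it governed by} $f$ if its free energy is $f$ and $J_\alpha\le f^*$. Directly from the definitions, this property is preserved by finite sums, by multiplying $\alpha_t$ by numbers bounded away from $0$ and $\infty$, and by translating $\alpha_t$ by amounts bounded in $t$.

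\section{LARGE DEVIATIONS OF THE DISSIPATED HEAT}

We first dispose of the upper bound, which on the line is just Markov's inequality.

\bigskip

{\bf Lemma 3.1:} {\it Let $f:\R\to(-\infty,\infty]$ be convex and lower semicontinuous, with $f(0)=0$. Measures of mass at most one that are governed by $f$ satisfy the large deviation principle with rate function $f^*$.}

\bigskip

{\bf Proof:} Let $F$ be closed and $0<a<\inf_Ff^*$; if no such $a$ exists there is nothing to prove. Since $\inf f^*=-f^{**}(0)=0$, there is a point $z_0$ with $f^*(z_0)<a$, and $z_0\notin F$. If $F$ has points to the right of $z_0$, let $v$ be the least one, and choose $\lambda$ with $\lambda v-f(\lambda)>a$. As $\lambda z_0-f(\lambda)<a$, we have $\lambda>0$. Hence for large $t$
\begin{equation*}
\alpha_t([tv,\infty))\le e^{-t\lambda v}\hat\alpha_t(\lambda)\le e^{-ta}.
\end{equation*}
The points of $F$ to the left of $z_0$ are treated in the same way, so $\alpha_t(tF)\le2e^{-ta}$ for large $t$. $\Box$

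\bigskip

The lower bound rests on three properties of the chain. For all states $i,j,l$, integers $n\ge0$ and times $u\ge t\ge0$,
\begin{equation}
p_{n+t}^{il}\ge p_n^{ij}*p_t^{jl},\qquad
p_u^{ij}\ge e^{-K(u-t)}p_t^{ij},\qquad
p_1^{ij}\ne0 .
\label{BASIC}
\end{equation}
The first is the Markov property at time $n$, together with periodicity. The second follows by forbidding jumps in $(t,u]$. For the third, the rates that are positive at $t^*$ stay positive on a subinterval of $[0,1]$, during which the chain can move from $i$ to $j$.

Define the {\it loop measures} $q_n=p_n^{11}$, and put
\begin{equation*}
c(\lambda)=\sup_{n\ge1}\frac1n\log\hat q_n(\lambda),\qquad I=c^* .
\end{equation*}
Neither function involves $\pi$. By (\ref{BASIC}) we have $q_n(\{0\})\ge e^{-Kn}$, so $c\ge-K$. Each $\log\hat q_n$ is convex by H\"older's inequality and lower semicontinuous by Fatou's lemma, and $c$ inherits both properties.

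\bigskip

{\bf Proposition 3.2:} {\it The loop measures are governed by $c$.}

\bigskip

{\bf Proof:} Fix $m\ge1$ and write $r=\lfloor n/m\rfloor$. Running $r$ loops of length $m$ and then waiting gives, by (\ref{BASIC}),
\begin{equation}
q_n\ge e^{-Km}q_m^{*r}.
\label{BLOCKS}
\end{equation}
Thus $\liminf_n n^{-1}\log\hat q_n\ge m^{-1}\log\hat q_m$ for every $m$, and the free energy is $c$.

The function $J=J_q$ is nonnegative and lower semicontinuous by its definition, and $J(0)\le K$. It is also convex. Indeed, let $0<\theta<1$, let $G$ be an open set containing $\theta x+(1-\theta)y$, and put $n_1=\lfloor\theta n\rfloor$ and $n_2=n-n_1$. For small neighborhoods $U$ of $x$ and $V$ of $y$, and all large $n$, we have $n_1U+n_2V\subset nG$, so that
\begin{equation*}
q_n(nG)\ge q_{n_1}(n_1U)\,q_{n_2}(n_2V).
\end{equation*}
This gives $J(\theta x+(1-\theta)y)\le\theta J(x)+(1-\theta)J(y)$. Therefore $J=J^{**}$, and the required inequality $J\le c^*$ will follow from $J^*\ge c$.

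Fix $\lambda$, $m$ and $L>0$. Let $\zeta=\int_{[-L,L]}e^{\lambda x}q_m(dx)>0$, let $\rho$ be the probability measure $\zeta^{-1}e^{\lambda x}q_m(dx)$ on $[-L,L]$, and write its mean as $mz$. For $G=(z-\eps,z+\eps)$, (\ref{BLOCKS}) yields
\begin{equation*}
q_n(nG)\ge e^{-Km}\,\zeta^r\,e^{-n(\lambda z+|\lambda|\eps)}\,\rho^{*r}(nG).
\end{equation*}
The last factor tends to $1$ by the weak law of large numbers. Letting $\eps\downarrow0$, we get $J(z)\le\lambda z-m^{-1}\log\zeta$, and so $J^*(\lambda)\ge m^{-1}\log\zeta$. Now let $L\to\infty$ and take the supremum over $m$. $\Box$

\bigskip

Any path can be closed into a loop at bounded cost, so the endpoints do not matter.

\bigskip

{\bf Lemma 3.3:} {\it For all $i$ and $j$, the measures $p_t^{ij}$ are governed by $c$, and $\inf_{t\ge1}\mu_t(j)>0$.}

\bigskip

{\bf Proof:} Choose $L$ and $b>0$ such that $p_1^{ij}([-L,L])\ge b$ for all $i,j$. With $n=\lfloor t\rfloor\ge3$, (\ref{BASIC}) gives
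\begin{equation*}
p_t^{ij}\ge e^{-K}\,p_1^{i1}*q_{n-2}*p_1^{1j},\qquad
q_{n+3}\ge e^{-K}\,p_1^{1i}*p_t^{ij}*p_1^{j1}.
\end{equation*}
Restrict the outer factors to $[-L,L]$. With $C=b^{-2}e^{K+2|\lambda|L}$ we obtain
\begin{equation*}
C^{-1}\hat q_{n-2}(\lambda)\le\hat p_t^{ij}(\lambda)\le C\hat q_{n+3}(\lambda),
\end{equation*}
and, for large $t$,
\begin{equation*}
p_t^{ij}\bigl(t(z-2\eps,z+2\eps)\bigr)\ge b^2e^{-K}q_{n-2}\bigl((n-2)(z-\eps,z+\eps)\bigr).
\end{equation*}
The first claim now follows from Proposition 3.2. For the second, $\mu_t(j)\ge e^{-K}\mu_{\lfloor t\rfloor}(j)\ge be^{-K}$ when $t\ge1$. $\Box$

\bigskip

{\bf Theorem 3.4:} {\it For every $\pi$, the free energies exist and are given by $c_W(\lambda)=c(\lambda)$ and $c_W^B(\lambda)=c(-1-\lambda)$. The averages $W_t/t$ and $W_t^B/t$ satisfy large deviation principles with rate functions $I_W=c_W^*$ and $I_W^B=(c_W^B)^*$, and}
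\begin{equation*}
I_W^B(-z)=I_W(z)+z\qquad(z\in\R).
\end{equation*}

{\bf Proof:} Put $c^B(\lambda)=c(-1-\lambda)$. Then
\begin{equation*}
(c^B)^*(-z)=\sup_\lambda\{(1+\lambda)z-c(\lambda)\}=I(z)+z .
\end{equation*}
The transform of $\tilde p_t^{\,ij}$ at $\lambda$ is $\hat p_t^{ij}(-1-\lambda)$, and $\tilde p_t^{\,ij}(-tG)\ge e^{-t(z+\eps)}p_t^{ij}(tG)$ for $G=(z-\eps,z+\eps)$. By Lemma 3.3, the measures $\tilde p_t^{\,ij}$ are therefore governed by $c^B$. By (\ref{LAWS}), the laws of $W_t$ and $W_t^B$ are
\begin{equation}
\sum_{i,j}\pi(i)\,p_t^{ij}\qquad\text{and}\qquad\sum_{i,j}\mu_t(j)\,\tilde p_t^{\,ij}.
\label{SUMS}
\end{equation}
The nonzero coefficients are bounded away from zero for $t\ge1$, so these laws are governed by $c$ and $c^B$ respectively. They are probability measures, so $c(0)=c^B(0)=0$, and Lemma 3.1 applies. $\Box$

\bigskip

This proves (\ref{FT}) for the heat, in a form that also makes sense where the rate functions are infinite. We turn to regularity. Let
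\begin{equation*}
\Gamma(\lambda)=\int_0^1g_\lambda(s)\,ds,\qquad
g_\lambda(s)=\sum_{i\ne j}k_{ij}(s)\,e^{\lambda w_{ij}(s)} .
\end{equation*}
The nonzero summands are the functions $k_{ij}^{1+\lambda}k_{ji}^{-\lambda}$ of the introduction.

\bigskip

{\bf Theorem 3.5:} {\it The free energy $c$ is finite exactly on $D=\{\lambda:\Gamma(\lambda)<\infty\}$, and is real analytic in the interior of $D$.}

\bigskip

{\bf Proof:} Bound the exponential in (\ref{FORWARD}) by $1$, and sum freely over the pair of states at each jump. This gives
\begin{equation}
\hat q_n(\lambda)\le\sum_{m\ge0}\ \int_{0<\tau_1<\dots<\tau_m<n}\ \prod_{\ell=1}^m g_\lambda(\tau_\ell)\,d\tau=e^{n\Gamma(\lambda)},
\label{MOMENT}
\end{equation}
so $c\le\Gamma$. Conversely, the numbers $M_{ij}=\hat p_1^{ij}(\lambda)$ are positive and satisfy $M_{1i}M_{ij}M_{j1}\le\hat q_3(\lambda)\le e^{3c(\lambda)}$, so they are finite when $c(\lambda)$ is. Paths with one jump give $\sum_{i\ne j}M_{ij}\ge e^{-K}\Gamma(\lambda)$, so $\Gamma(\lambda)$ is then finite too.

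Now let $\lambda$ range over the interior of $D$, where the convex functions $c$ and $M_{ij}$ are continuous. By the Markov property,
\begin{equation*}
\hat q_n(\lambda)=\sum_{i_1,\dots,i_{n-1}}M_{1i_1}M_{i_1i_2}\cdots M_{i_{n-1}1}.
\end{equation*}
Let $f_n(\lambda)$ be the part of this sum in which no $i_\ell$ equals $1$. When all indices but $i_\ell$ are fixed, the term $i_\ell=1$ carries at least the fraction $\eta(\lambda)=N^{-1}(\min M_{ij}/\max M_{ij})^2$ of the sum over $i_\ell$. Removing these terms for $\ell=1,\dots,n-1$ in turn gives
\begin{equation*}
f_n(\lambda)\le(1-\eta(\lambda))^{n-1}\hat q_n(\lambda)\le e^{nc(\lambda)-(n-1)\eta(\lambda)} .
\end{equation*}
Hence $\Phi(\lambda,\theta)=\sum_{n\ge1}f_n(\lambda)e^{-n\theta}$ is finite on the open set $\{\theta>c(\lambda)-\eta(\lambda)\}$, which contains the graph of $c$. As the Laplace transform of a positive measure on $\R^2$, it is analytic on that set, and $\partial_\theta\Phi<0$ there.

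Cutting each loop at its visits to state $1$ at integer times gives
\begin{equation*}
\sum_{n\ge0}\hat q_n(\lambda)e^{-n\theta}=\sum_{r\ge0}\Phi(\lambda,\theta)^r .
\end{equation*}
By Proposition 3.2, the left side converges for $\theta>c(\lambda)$ and diverges for $\theta<c(\lambda)$. Thus $\Phi<1$ in the first case and $\Phi\ge1$ in the second, and by continuity
\begin{equation}
\Phi(\lambda,c(\lambda))=1 .
\label{ROOT}
\end{equation}
The analytic implicit function theorem shows that $c$ is analytic. $\Box$

\bigskip

{\bf Corollary 3.6:} {\it Suppose that $\Gamma$ is finite on $\R$. Then $c_W$ and $c_W^B$ are analytic on $\R$. The rate functions $I_W$ and $I_W^B$ are good, that is, they have compact sublevel sets, and each is continuous and strictly convex on the interval where it is finite.}

\bigskip

{\bf Proof:} By Theorems 3.4 and 3.5, only the claims about $I$ need proof. It is lower semicontinuous and $I(z)\ge|z|-\max\{c(1),c(-1)\}$, so it is good. A finite convex function on an interval is upper semicontinuous there, which gives continuity. Finally, suppose that $I$ is affine with slope $\lambda$ on $[u,v]$, where $u<v$. Every $z\in[u,v]$ then attains the supremum in $c(\lambda)=I^*(\lambda)$, so
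\begin{equation*}
c(\lambda')\ge\lambda'z-I(z)=c(\lambda)+(\lambda'-\lambda)z\qquad(\lambda'\in\R).
\end{equation*}
This forces $c'(\lambda)=z$ for every $z\in[u,v]$, which is impossible. $\Box$

\section{LARGE DEVIATIONS OF THE ENTROPY PRODUCTION}

The variable $S_t^B$ is finite on the event $\{\pi(X_0)>0\}$, and in this section its law is restricted to that event. When $\pi$ has no zeros this is no restriction.

\bigskip

{\bf Theorem 4.1:} {\it For every $\pi$, we have $c_S=c_W$ and $c_S^B=c_W^B$, and the averages $S_t/t$ and $S_t^B/t$ satisfy large deviation principles with rate functions $I_S=I_W$ and $I_S^B=I_W^B$. In particular, Theorems 3.4 and 3.5 and Corollary 3.6 hold with $S$ in place of $W$.}

\bigskip

{\bf Proof:} The laws of $S_t$ and $S_t^B$ are obtained from the two sums in (\ref{SUMS}) by keeping the terms with $\pi(i)>0$ and translating each by $\pm\log(\pi(i)/\mu_t(j))$. By Lemma 3.3 these translations are bounded for $t\ge1$. The laws are therefore still governed by $c$ and $c^B$, and Lemma 3.1 applies. $\Box$

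\bigskip

{\bf Corollary 4.2:} {\it If $I_S(z)<\infty$, then}
\begin{equation*}
\lim_{\eps\downarrow0}\ \lim_{t\to\infty}\frac1t\log\frac{P(|S_t/t-z|\le\eps)}{P^B(|S_t^B/t+z|\le\eps)}=z .
\end{equation*}

{\bf Proof:} A convex function that is finite at the midpoint of a compact interval has the same infimum over the interval as over its interior. By Theorem 4.1, the inner limit therefore exists and equals $\inf_{|y+z|\le\eps}I_S^B(y)-\inf_{|y-z|\le\eps}I_S(y)$. By lower semicontinuity, this tends to $I_S^B(-z)-I_S(z)=z$. $\Box$

\section{THE MEAN RATE OF ENTROPY PRODUCTION}

Theorem 5.2 of Ref.~\cite{Shargel} also follows quickly. The one-period transition matrix has positive entries, so $\mu_n$ converges to its unique invariant law $\nu_0$. Let $\nu_s$ be the law at time $s$ of the chain started from $\nu_0$. It is positive and periodic, and $\mu_s-\nu_s\to0$. Omitting the pairs whose rates vanish, put
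\begin{equation*}
e_p(s)=\frac12\sum_{i\ne j}\bigl(\nu_s(i)k_{ij}(s)-\nu_s(j)k_{ji}(s)\bigr)\log\frac{\nu_s(i)k_{ij}(s)}{\nu_s(j)k_{ji}(s)}\ \ge0 .
\end{equation*}

\bigskip

{\bf Theorem 5.1:} {\it If $\Gamma$ is finite near $0$, then $\bar e=\int_0^1e_p(s)\,ds$ is finite and $S_t/t\to\bar e$ almost surely. For each $\eps>0$, the probability $P(|S_t/t-\bar e|\ge\eps)$ decays exponentially in $t$.}

\bigskip

{\bf Proof:} The forward equation for $\nu_s$ gives
\begin{equation*}
e_p(s)=\sum_{i\ne j}\nu_s(i)k_{ij}(s)w_{ij}(s)-\frac{d}{ds}\sum_i\nu_s(i)\log\nu_s(i).
\end{equation*}
Each $k_{ij}w_{ij}$ is integrable because $\Gamma$ is finite near $0$, and the derivative integrates to zero over a period. So $\bar e$ is finite, and $\E W_n=n\bar e$ for the chain started from $\nu_0$. Jensen's inequality and Theorem 3.4 give $c(\lambda)\ge\lambda\bar e$, with equality at $0$. Hence $c'(0)=\bar e$.

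For any $\pi$, Markov's inequality with small $\lambda$ of either sign now gives the exponential decay, both for $S_t$ and for $W_t$. By the Borel-Cantelli lemma, $W_n/n\to\bar e$ almost surely. Let $V_n$ be the sum of $|w|$ over the jumps in $(n,n+1]$. The argument for (\ref{MOMENT}) gives $\E e^{\lambda V_n}\le e^{\Gamma(\lambda)+\Gamma(-\lambda)}<\infty$ for small $\lambda>0$, so $V_n/n\to0$ almost surely by the same lemma. Since $|W_t-W_n|\le V_n$ for $n\le t\le n+1$, and $S_t-W_t$ is bounded for $t\ge1$, the result follows. $\Box$

\section{NECESSITY OF THE QUALIFICATIONS}

None of the three qualifications made in the introduction can be removed.

\bigskip

{\bf Proposition 6.1:} {\it Under the standing assumptions: (a) it can happen that $c(\lambda)=\infty$ for all $\lambda>0$ and that $I$ is not good; (b) it can happen that $\Gamma$ is finite on $\R$ while $I(z)=\infty$ for all $z\ne0$; (c) if $\pi$ has a zero, then the unrestricted expectation of $e^{\lambda S_t^B}$ under $P^B$ is infinite for all $\lambda>0$ and $t\ge1$.}

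\bigskip

{\bf Proof:} (a) Take $N=2$ and extend $h(s)=s(1-s)$ periodically from $[0,1]$. Let $k_{12}=h$ and $k_{21}=e^{-1/h}$, with $k_{21}=0$ at the integers. For $\lambda>0$ the function $k_{12}e^{\lambda w_{12}}=h^{1+\lambda}e^{\lambda/h}$ is not integrable, so $c(\lambda)=\infty$ by Theorem 3.5. Then $I(z)=\sup_{\lambda\le0}\{\lambda z-c(\lambda)\}$ is nonincreasing with infimum $0$, and $\{I\le1\}$ is unbounded.

(b) If all rates equal $1$, then $W_t=0$. Thus $c=0$, and $I$ is infinite away from the origin.

(c) If $\pi(i)=0$, then $S_t^B=+\infty$ on $\{X_0=i\}$. This event has positive $P^B$-probability by (\ref{LAWS}), (\ref{BASIC}) and Lemma 3.3. $\Box$

\bigskip

In example (a) the free energy is not finite in any neighborhood of the origin, so the G\"artner-Ellis theorem does not apply. The large deviation principles and the symmetry of Theorems 3.4 and 4.1 hold there nonetheless.

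\begin{thebibliography}{99}

\bibitem{deAcosta} A. de Acosta and P. Ney:
Large deviation lower bounds for arbitrary additive functionals of a Markov chain,
{\it Ann. Probab.}, {\bf 26}:1660 (1998).

\bibitem{Barato} A. C. Barato and R. Chetrite:
Current fluctuations in periodically driven systems,
{\it J. Stat. Mech.}, 053207 (2018); arXiv:1802.09896.

\bibitem{Bertini} L. Bertini, R. Chetrite, A. Faggionato and D. Gabrielli:
Level 2.5 large deviations for continuous time Markov chains with time periodic rates,
{\it Ann. Henri Poincar\'e}, {\bf 19}:3197 (2018); arXiv:1710.08001.

\bibitem{Cerf} R. Cerf and P. Petit:
A short proof of Cram\'er's theorem in $\R$,
{\it Amer. Math. Monthly}, {\bf 118}:925 (2011); arXiv:1002.3496.

\bibitem{Crooks} G. E. Crooks:
Entropy production fluctuation theorem and the nonequilibrium work relation for free energy differences,
{\it Phys. Rev.} E, {\bf 60}:2721 (1999).

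\bibitem{Cuneo} N. Cuneo, V. Jak\v{s}i\'c, C.-A. Pillet and A. Shirikyan:
Large deviations and fluctuation theorem for selectively decoupled measures on shift spaces,
{\it Rev. Math. Phys.}, {\bf 31}:1950036 (2019); arXiv:1712.09038.

\bibitem{Gallavotti} G. Gallavotti and E. G. D. Cohen:
Dynamical ensembles in stationary states,
{\it J. Stat. Phys.}, {\bf 80}:931 (1995).

\bibitem{Hammersley} J. M. Hammersley:
Postulates for subadditive processes,
{\it Ann. Probab.}, {\bf 2}:652 (1974).

\bibitem{Harris} R. J. Harris and G. M. Sch\"utz:
Fluctuation theorems for stochastic dynamics,
{\it J. Stat. Mech.}, P07020 (2007).

\bibitem{Kurchan} J. Kurchan:
Fluctuation theorem for stochastic dynamics,
{\it J. Phys.} A, {\bf 31}:3719 (1998).

\bibitem{Lanford} O. E. Lanford:
Entropy and equilibrium states in classical statistical mechanics,
in {\it Lecture Notes in Physics}, {\bf 20}. Springer-Verlag, Berlin (1973).

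\bibitem{Lebowitz} J. L. Lebowitz and H. Spohn:
A Gallavotti-Cohen type symmetry in the large deviation functional for stochastic dynamics,
{\it J. Stat. Phys.}, {\bf 95}:333 (1999).

\bibitem{Maes} C. Maes:
The fluctuation theorem as a Gibbs property,
{\it J. Stat. Phys.}, {\bf 95}:367 (1999).

\bibitem{Ney} P. Ney and E. Nummelin:
Markov additive processes I and II,
{\it Ann. Probab.}, {\bf 15}:561 and {\bf 15}:593 (1987).

\bibitem{Rockafellar} R. T. Rockafellar:
{\it Convex Analysis}.
Princeton University Press, Princeton (1970).

\bibitem{Shargel} B. H. Shargel and T. Chou:
Fluctuation theorems for entropy production and heat dissipation in periodically driven Markov chains,
{\it J. Stat. Phys.}, {\bf 137}:165 (2009); arXiv:0907.4727.

\end{thebibliography}

\end{document}
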